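# Optimal Dynamic Locality Sensitive Orderings in Doubling Metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

La and Le showed how to maintain a locality-sensitive ordering (LSO) of a dynamic point set in a metric of doubling dimension $\lambda$, with $\varepsilon^{-O(\lambda)}$ orderings and $\varepsilon^{-O(\lambda)}\log n$ time per update. We give a deterministic data structure with $\tau=2^{O(\lambda)}\varepsilon^{-\lambda}\log(1/\varepsilon)$ orderings and worst-case update time $O(\tau)+2^{O(\lambda)}\log n$. Both bounds are optimal up to factors of $2^{O(\lambda)}$, the second among deterministic structures that store their orderings explicitly.

The orderings are never rebuilt. Two points keep their relative order for as long as both are present, while time and space depend only on the current number of points. Our main tool is a dynamic ultrametric cover in which distances between surviving points never change. As an application, we maintain a $(1+\varepsilon)$-spanner of optimal degree with the same update time.

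## 1 Introduction

Chan, Har-Peled and Jones [CHJ20] introduced locality-sensitive orderings to turn proximity problems into problems about a few sorted lists.

**Definition 1 ($(\tau,\varepsilon)$-LSO).** A $(\tau,\varepsilon)$-LSO of a set $S$ in a metric space $(X,d)$ is a family of at most $\tau$ linear orderings of $S$ with the following property. For all distinct $x,y\in S$, there is an ordering in which every point between $x$ and $y$ is within distance $\varepsilon\, d(x,y)$ of $x$ or of $y$.

For $\mathbb R^m$ with $m$ constant, [CHJ20] constructed $O(\varepsilon^{-m}\log(1/\varepsilon))$ orderings, which can be updated with one search-tree operation each. For metrics of doubling dimension $\lambda$, Filtser and Le [FL22] gave a static construction with $\varepsilon^{-O(\lambda)}$ orderings. La and Le [LL24] then solved the dynamic problem, defined as follows.

**Definition 2 (Dynamic LSO).** A dynamic LSO maintains an LSO of $S$ under insertions and deletions of points, and reports the predecessor and the successor of a given point in a given ordering. It is *stable* if, in each ordering, two points keep their relative order for as long as both are in $S$.

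The structure of [LL24] has $\varepsilon^{-O(\lambda)}$ orderings and update time $\varepsilon^{-O(\lambda)}\log n$. To our knowledge these are the best bounds known. They leave three issues open:

- The exponent of $1/\varepsilon$ is an unspecified multiple of $\lambda$.
- The factor $\log n$ is paid in every ordering.
- Deleted points are only marked, and are eventually removed by rebuilding. The stability argument does not address these rebuilds.

Our main theorem settles all three.

**Theorem 1.** Let $(X,d)$ have doubling dimension $\lambda\ge1$, and let $\varepsilon\in(0,1/2]$. There is a deterministic data structure that maintains a stable $(\tau,\varepsilon)$-LSO of a set $S\subseteq X$, over an arbitrarily long sequence of updates, with
$$\tau=2^{O(\lambda)}\,\varepsilon^{-\lambda}\log(1/\varepsilon).$$
An insertion or deletion takes $O(\tau)+2^{O(\lambda)}\log n$ worst-case time, where $n$ is the current size of $S$. Predecessor and successor queries take $O(1)$ time, and the space is $O(\tau n)$.

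Since $\ell_\infty^m$ has doubling dimension $m$, Theorem 1 also reduces the Euclidean update time of [CHJ20] from $\tau\log n$ to $O(\tau+\log n)$ in constant dimension.

An explicit representation needs $\Omega(\tau)$ time to add a point to $\tau$ lists. The next theorem shows that the other terms are needed as well.

**Theorem 2.** Let $\lambda\geq1$ be an integer and let $\varepsilon<1/4$.

- (a) Some finite subset of $\ell_\infty^\lambda$ has no $(\tau,\varepsilon)$-LSO with $\tau<\frac12(3\varepsilon)^{-\lambda}\lfloor\log_4(1/\varepsilon)\rfloor$.
- (b) Let $n\ge(2^{\lambda+1}\tau)^2$ be a power of $2^\lambda$. In some metric of doubling dimension $\lambda$, every deterministic algorithm that explicitly maintains a $(\tau,\varepsilon)$-LSO makes at least $\frac{2^\lambda-1}{2\lambda}\log_2 n$ distance queries on some insertion into an $n$-point set.

Theorem 2 is included for completeness. For constant $\lambda$, a bound of the order in (a) follows from the degree lower bound for spanners of La et al. [LLS+25]. Part (b) is an adversary argument in the style of Krauthgamer and Lee [KL05].

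**Model assumptions.** We use the model of [CG06, GR08, LL24]: a distance can be evaluated in constant time, even when it involves a deleted point. Arithmetic operations, including $\lfloor\log x\rfloor$, have unit cost, and $\lambda$ is known. We do not remove the assumption on deleted points, and we do not optimize the constants in $2^{O(\lambda)}$.

### 1.1 Key Technical Ideas

Like [FL22], we derive the orderings from a small family of ultrametrics. Our data structure has two layers. The lower layer maintains the ultrametrics, does not depend on $\varepsilon$, and performs all the logarithmic-time searches. The upper layer spends constant time per ordering.

**Constant time per ordering.** Each ordering lists the leaves of a tree. In [LL24], a new leaf is placed by searching for the rightmost leaf of a subtree. We observe that either end of the subtree will do, and that one of the two ends is a gap between the subtree and a sibling. Storing these gaps removes the search. To make every two groups of siblings adjacent in some ordering, we use a round-robin schedule in place of the Walecki paths of [CHJ20, FL22].

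**Insertions.** We color the points of a net hierarchy and keep one tree per color, as in [BFN19, LL24]. As in the "merging through time" rule of [LL24], the oldest net point near a location is responsible for it. Cascades of new net points are prevented by a redundant counter [CK77], which simplifies the rings and obligations of Cole and Gottlieb [CG06].

**Deletions without rebuilding.** After many updates, one surviving point can lie below arbitrarily many levels of net points that have all been deleted. These must be discarded without changing any ultrametric.

We do this on ranges of levels where no tree branches. The oldest net point at the top of such a range has all nearby points below it in the tree of its color. Since that tree does not branch in the range, a single path of that color can replace the whole range. We show that such a cleaning step is always available until the structure has linear size.

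Cleaning allows a cluster to drift over time. However, it drifts only while it is far from all other points, and the upper layer can tolerate this.

### 1.2 Applications

The reductions of [CHJ20] give the following results, with $\tau$ as in Theorem 1.

**Theorem 3.** For every $k\ge0$, one can implicitly maintain a $k$-vertex-fault-tolerant $(1+\varepsilon)$-spanner of degree $(k+1)2^{O(\lambda)}\tau$ in $2^{O(\lambda)}(\tau+\log n)$ worst-case time per update. The neighbors of a vertex can be listed in $(k+1)2^{O(\lambda)}\tau$ time.

For $k=0$ and constant $\lambda$, the degree matches the lower bound $\Omega(\varepsilon^{-\lambda}\log(1/\varepsilon))$ of [LLS+25]. The spanners of [GR08, LL24] take $\varepsilon^{-O(\lambda)}\log n$ time per update.

**Theorem 4.** The structure of Theorem 1 answers $(1+\varepsilon)$-approximate nearest neighbor queries in $O(\tau)+2^{O(\lambda)}\log n$ time.

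## 2 Preliminaries

### 2.1 Basic Notation

Let $\rho=1000$ and $r_k=\rho^k$ for $k\in\mathbb Z$. We read $\log n$ as $\log(n+2)$. We use the *packing bound*: a set whose pairwise distances exceed $r$, and which lies in a ball of radius $R\ge r$, has at most $(4R/r)^\lambda$ points.

We use three known deterministic data structures. All bounds are worst-case, and $m$ is the current size of the structure.

- **Approximate nearest neighbors** [CG06]. In doubling dimension $O(\lambda)$, insertions, deletions and 2-approximate nearest neighbor queries take $2^{O(\lambda)}\log m$ time, in $2^{O(\lambda)}m$ space. This structure rebuilds itself in the background, but we use only its answers.
- **Link-cut trees** [ST83]. Links and cuts take $O(\log m)$ time. So does searching a path to the root for the first flagged node, or for the place where an increasing key passes a threshold.
- **Bracket sequences of trees**, stored in balanced search trees (see [NS14]). The following operations take $O(\log m)$ time:
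  - adding a leaf;
  - removing a node and passing its children to its parent;
  - inserting a node above a given node, or between a node and all its children;
  - finding a lowest common ancestor (LCA);
  - finding the next or previous marked node.

### 2.2 Stable Ultrametric Covers

Let $\mu$ assign an integer to each pair of distinct points of $S$, with $\mu(x,x)=-\infty$. Suppose that $\mu$ is symmetric and that $\mu(x,z)\le\max\{\mu(x,y),\mu(y,z)\}$. A *$j$-cluster* is a class of the equivalence relation $\mu(x,y)\le j$. The distinct clusters form a rooted tree with leaf set $S$. An internal node of this tree is *labeled* by the least $j$ for which it is a $j$-cluster.

**Definition 3 (Stable cover).** A stable cover consists of such functions $\mu_1,\dots,\mu_K$, with trees $H_1,\dots,H_K$, that have the following properties.

- **[Domination.]** $d(x,y)\le20\,r_{\mu_c(x,y)}$ for all $c$ and all distinct $x,y\in S$.
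- **[Covering.]** If $d(x,y)\le r_k$, then $\mu_c(x,y)\le k$ for some $c$.
- **[Stability.]** $\mu_c(x,y)$ does not change while $x,y\in S$. Hence a $j$-cluster keeps its identity for as long as it is nonempty.
- **[Confinement.]** The data structure may *release* a $j$-cluster $Y$, but only at a time when $d(Y,S\setminus Y)>20r_{j+1}$. If $y\in Y$ at some time, then $Y$ stays within distance $20r_j$ of $y$ until it is next released.

**Theorem 5.** A stable cover with $K=2^{O(\lambda)}$ can be maintained deterministically in $2^{O(\lambda)}\log n$ worst-case time per update and $2^{O(\lambda)}n$ space. Moreover:

- When $q$ is inserted into a nonempty set, the structure returns, for each $c$, the parent of $q$ in $H_c$ and another point below that parent.
- Each update is followed by $2^{O(\lambda)}$ reports $(c,Y,x,a,b)$. Here $Y$ is a node of $H_c$ and $x\in Y$. The report states that $Y$ is a $j$-cluster for every $a<j<b$, and releases it for these $j$. There are no other releases.

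Section 3 derives Theorem 1 from Theorem 5, and Section 4 proves Theorem 5.

## 3 Dynamic LSO from a Stable Cover

### 3.1 Ordering the Leaves of a Tree

Consider a rooted tree with leaf set $S$ in which every internal node has at least two children. Every node except the root has a *slot* in $\mathbb Z_D$, and siblings may share a slot. There are three kinds of updates.

1. Add a leaf with a given slot below an internal node.
2. Replace a node $u$ by a new node, which takes over the slot of $u$. Its children are $u$ and a new leaf, with given slots.
3. Delete a leaf. If its parent is left with one child, that child takes over the parent's place and slot.

**Lemma 6.** One can maintain stable orderings $\sigma_i$ of $S$, for $i\in\mathbb Z_D$, as doubly linked lists, in $O(D)$ worst-case time per update and $O(Dn)$ space, such that in each $\sigma_i$:

- (i) the leaves below any node are consecutive;
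- (ii) for every node $v$ and slot $\alpha$, the leaves below the children of $v$ with slot $\alpha$ or $i-\alpha$ are consecutive.

*Proof.* Each internal node has an array that gives, for each slot, the list of children with that slot. We fix $i$ and show how to update $\sigma_i$ in $O(1)$ time.

The list $\sigma_i$ contains a *gap* object between every two consecutive leaves and at both ends. Each internal node keeps its children in a doubly linked list, in the order given by $\sigma_i$. With each pair of consecutive children it stores the gap that separates them.

Every node $u$ has a gap at one end of its interval that can be found in $O(1)$ time. For the root, take an end of the list. Any other node has an adjacent sibling, and we take the gap between the two. To *place $q$ next to $u$*, we insert a new gap and then $q$ between the interval of $u$ and this gap. The old gap remains on the outer side, so all stored gaps stay correct.

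For update 1, let $q$ be the new child of $v$, with slot $\alpha$. If $v$ has a child $u$ with slot $\alpha$ or $i-\alpha$, place $q$ next to $u$. Otherwise place $q$ next to $v$, making it the first or last child of $v$. The pairs $\{\alpha,i-\alpha\}$ partition the slots, so in both cases the children belonging to each pair remain consecutive.

For update 2, place the new leaf next to $u$. For update 3, remove the leaf together with a gap that separates it from a sibling.

Each update changes $O(1)$ pointers, preserves (i) and (ii), and moves no other leaf. ∎

### 3.2 The Construction

Set
$$L=1+\lceil\log_\rho(42/\varepsilon)\rceil,\qquad D=\lceil(84\rho^L)^\lambda\rceil .$$
Since $\rho^L\le42\rho^2/\varepsilon$, the number $\tau=KLD$ is $2^{O(\lambda)}\varepsilon^{-\lambda}\log(1/\varepsilon)$.

**Rounded trees.** Fix $c$ and $s\in\mathbb Z_L$. Round every label of $H_c$ up to the next integer congruent to $s$ modulo $L$, and contract the edges whose ends receive the same label. Call the result $R_{c,s}$. The children of a node of $R_{c,s}$ with label $k$ are the $(k-L)$-clusters that it contains. Each node of $H_c$ stores a pointer to its image in $R_{c,s}$.

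Suppose that $q$ is inserted with parent $P$ in $H_c$. If $P$ is an old node, then $q$ becomes a child of the image of $P$. If $P$ is new and shares its rounded label with its parent or its other child, then $P$ takes that node's image, and $q$ becomes a child of it. Otherwise we perform update 2 at the image of the other child of $P$. A deletion is update 3. In all cases the change to $R_{c,s}$ is found in $O(1)$ time.

**Slots.** Consider a node of $R_{c,s}$ with label $k$, and put $r=r_{k-L}$. Each occupied slot of this node has a *marker*, which is a point of $X$. The marker is dropped when the slot becomes empty.

- When the node receives a child $Y$, take a point $y\in Y$; Theorem 5 supplies one. If some marker is within distance $r$ of $y$, give $Y$ that marker's slot. Otherwise give $Y$ an empty slot, with marker $y$. This takes $O(D)$ time.
- When a child $Y$ is released as a $(k-L)$-cluster, move the marker of its slot to the reported point $x\in Y$.

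A report $(c,Y,x,a,b)$ concerns at most one node for each $s$, namely the image of the parent of $Y$ in $H_c$. It concerns that node exactly when the node's label $k$ satisfies $a<k-L<b$. So a report is handled in $O(L)$ time.

Our LSO consists of the $D$ orderings of Lemma 6 for each of the $KL$ trees $R_{c,s}$.

### 3.3 The Analysis

**Lemma 7.** At a node with label $k$, the markers are more than $r=r_{k-L}$ apart, and each child lies within distance $21r$ of its marker. An empty slot exists whenever one is needed.

*Proof.* We use induction over time. When a child gets its slot, and again whenever it is released, its marker is within $r$ of one of its points. Confinement then keeps the child within $21r$ of that marker. A new marker is more than $r$ from the others by construction.

Suppose that a child $Y$ is released. All other points of $S$ are more than $20\rho r>42r$ from $Y$, so $Y$ is alone in its slot, and moving its marker affects no other child. Every other marker is within $21r$ of a point outside $Y$, and hence is more than $r$ from the moved marker.

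Finally, the node has diameter at most $20r_k$. So when a new marker $y$ is needed, it and the existing markers are more than $r$ apart and lie within $21r_k$ of $y$. By the packing bound, they number at most $D$. ∎

*Proof of Theorem 1.* Let $x,y\in S$ satisfy $r_{k-1}<d(x,y)\le r_k$. Choose $c$ with $\mu_c(x,y)\le k$, and choose $s\equiv k\pmod L$. By the choice of $L$,
$$42\,r_{k-L}\le\varepsilon\, r_{k-1}<\varepsilon\, d(x,y).$$
By domination, $x$ and $y$ lie in different $(k-L)$-clusters. These clusters are therefore two children of a node of $R_{c,s}$ with label $k$. Let their slots be $\alpha$ and $\beta$.

In the ordering $\sigma_{\alpha+\beta}$, every point between $x$ and $y$ lies in a child of that node with slot $\alpha$ or $\beta$. By Lemma 7, such a point is within $42r_{k-L}$ of $x$ or of $y$. This proves locality. Stability and the query time follow from Lemma 6.

An update costs $2^{O(\lambda)}\log n$ in the cover, $O(KLD)$ in the rounded trees, and $2^{O(\lambda)}L$ for the reports. The space is $O(KLDn)+2^{O(\lambda)}n$. Enlarging $D$ by a factor $2^{O(\lambda)}$ if necessary gives the stated bounds. ∎

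## 4 Stable Cover: Dynamic Construction

### 4.1 Cells and Invariants

Let $K=\lceil120^\lambda\rceil$. A *cell* has a center in $X$, an integer level, and a color in $\{1,\dots,K\}$. Its center may be a deleted point. Distances to a cell are measured from its center, and we write $r_A=r_k$ for a cell $A$ of level $k$.

Two distinct cells of level $k$ are *neighbors* if they are within distance $30r_k$. Let $N[A]$ consist of $A$ and its neighbors. Of two cells at the same level, the one created first is *older*.

The cells are the nodes of $K+1$ trees: a *guide tree* and trees $T_1,\dots,T_K$. The parent of $B$ in the guide tree is its *guide* $g(B)$. We speak of guide-children, guide-ancestors and guide-descendants for this tree, and of parents, ancestors and descendants for the trees $T_c$.

Every $x\in S$ has a *tail*. This is a downward infinite chain of cells centered at $x$ that forms a path in all the trees. We regard $x$ as a leaf below its tail. At all sufficiently low levels the tails are the only cells, and at all sufficiently high levels there is exactly one cell.

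Each cell $B$ has a *digit* $e(B)\in\{0,1,2\}$. Call $B$ *secure* if the first digit different from 1 in the sequence $e(B),e(g(B)),\dots$ is 0.

We maintain four invariants.

- **(I1)** Cells of level $k$ are more than $r_k$ apart, and neighbors have different colors.
- **(I2)** The guide $G$ of $B$ is one level above $B$, and $d(B,G)\le(e(B)+1)r_G$. If $e(B)=2$, then $G$ is secure.
- **(I3)** The parent $P$ of $B$ in $T_c$ has a higher level than $B$, and $d(B,P)\le10(r_P-r_B)$.
- **(I4)** Let $A$ have color $c$, and let $B$ be a cell of lower level that is not a descendant of $A$ in $T_c$. Then either $d(A,B)\ge7r_A+10r_B$, or there is a cell $A'$ at the level of $A$, older than $A$, with $d(A',B)\le5r_A-10r_B$. We call $A'$ a *witness*.

By (I2), a cell or point $B$ and any guide-ancestor $A$ of it satisfy
$$d(A,B)\le3.01\,r_A. \tag{1}$$
The inequality in (I3) extends to all ancestors. Equivalently, the balls of radius $10r_B$ around the cells $B$ are nested along $T_c$.

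Define $\mu_c(x,y)$ to be the level of the LCA of $x$ and $y$ in $T_c$. Domination follows from (I3). A cell is *branching* if it is the LCA of two points of $S$ in some $T_c$. There are fewer than $Kn$ branching cells.

**Lemma 8.** Let $z\in X$, and let $A$ be the oldest level-$k$ cell within $6r_k$ of $z$, assuming there is one. Let $c$ be its color. Then every cell $B$ of level below $k$ with $d(z,B)\le r_k$ is a descendant of $A$ in $T_c$.

*Proof.* Otherwise (I4) applies. Its first alternative fails because $d(A,B)\le7r_k$. A witness would be an older level-$k$ cell within $6r_k$ of $z$, contradicting the choice of $A$. ∎

Covering follows by taking $z=x$: a suitable cell exists by (1), and the lemma applies to the tails of $x$ and $y$.

**Records.** A *run* is a possibly infinite sequence of cells at consecutive levels such that:

- the cells share a center and a color, and none has a neighbor;
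- each cell other than a lowest one has the cell below it as its only child in all $K+1$ trees, and that child has digit 0.

The cells are partitioned into finitely many *records*, each a run or a single cell. A run is stored as one object. Before giving a cell a new neighbor or a new child, we split its run so that the cell is a record by itself. Thus a cell that has a neighbor, or has two children in some tree, is always the lowest cell of its record.

### 4.2 Insertions and Deletions

The first point is represented by one doubly infinite run. If $S$ becomes empty, we discard everything. Insertions use three procedures.

**Create$(w,G,e)$.** Let $G$ have level $k+1$. We require that $d(w,G)\le(e+1)r_{k+1}$, that no level-$k$ cell is within $r_k$ of $w$, and that $G$ is secure if $e=2$.

Add a level-$k$ cell $B$ with center $w$, guide $G$ and digit $e$. Give it a color not used by its neighbors; one exists by the packing bound. In each $T_c$, its parent is the level-$(k+1)$ cell of color $c$ within $8r_{k+1}$ of $w$, if there is one, and is $G$ otherwise. By (I1) there is at most one such cell.

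**Lemma 9.** Create preserves the invariants.

*Proof.* (I1)–(I3) are immediate. For (I4), first let the new cell play the role of $A$. Every lower cell has an older level-$k$ guide-ancestor, which is a witness by (1).

Now let the new cell be $B$, and let $A$ be a higher cell of color $c$ that is not its ancestor in $T_c$. If $A$ has level $k+1$, then $d(A,B)>8r_A\ge7r_A+10r_B$. Otherwise (I4) holds for $A$ and the parent $P$ of $B$. Either alternative passes from $P$ to $B$, because $d(B,P)\le10(r_P-r_B)$. ∎

**Cover$(w,V)$.** Here $V$ is a secure cell of level $k$ with $d(w,V)\le4r_k$. If some level-$k$ cell is within $r_k$ of $w$, return it. Otherwise return the cell made by Create$(w,g(V),e(V)+1)$.

This call is legal. Security gives $e(V)\le1$, and
$$d(w,g(V))\le4r_k+(e(V)+1)r_{k+1}\le(e(V)+2)r_{k+1}.$$
If $e(V)=1$, then $g(V)$ is secure because $V$ is.

**Secure$(V)$.** Let $U$ be the first cell among $V,g(V),\dots$ whose digit is not 1. If $e(U)=2$, then $g(U)$ is secure by (I2). In that case call Cover$(\text{center of }U,\,g(U))$, make the returned cell the guide of $U$, and set $e(U)=0$.

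Afterwards $V$ is secure, and no secure cell has become insecure. Changing a guide does not affect (I1), (I3) or (I4).

**Inserting $q$.**

1. Find the least level $k$ that has a cell $V$ with $d(q,V)\le4r_k$.
2. Call Secure$(V)$, and let $G$ be the result of Cover$(q,V)$.
3. Create the tail of $q$ at levels $k-1,k-2,\dots$, from the top down, with digits 0. The guide of its top cell is $G$.

Step 2 creates no cell below level $k$. By the choice of $k$, no old cell of level $k-1$ is within $4r_{k-1}$ of $q$. No old cell of a level $j\le k-2$ is within $30r_j$ of $q$, since its guide would be within $4r_{j+1}$. So all the calls to Create are legal. Below level $k-1$, the tail cells have no neighbors, receive a common color, and form one run. An insertion thus adds $2^{O(\lambda)}$ records, including those produced by splitting.

**Deleting $x$.** Remove the lowest record of the tail of $x$, which is an infinite run.

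Let $A$ be one of its cells. By (1), a lower cell within $10r_A$ of $A$ has a guide-ancestor in $N[A]=\{A\}$, and so belongs to the same run. Hence no surviving cell loses a guide, a parent or a witness.

Neither operation changes the ancestors of a surviving point in any $T_c$.

### 4.3 Cleaning

We use two cleaning steps, each of which reduces the number of records.

**Pruning.** A cell $A$ is *idle* if no cell of $N[A]$ is a guide. By (1), no lower cell is then within $10r_A$ of $A$. So $A$ is not a guide, a parent or a witness, and it can be removed. Removing it makes the next cell of its run idle. A pruning step removes the whole record whose lowest cell is idle.

**Contraction.** Let $\Gamma_0=2^{O(\lambda)}$ bound the number of records added by one call of Secure and one call of Cover. Put $\Gamma=\Gamma_0+\lceil280^\lambda\rceil+3$.

Let $V$ be the lowest cell of a record, and let $b$ be its level. Let $Z$ be the set of proper guide-descendants of the cells in $N[V]$. Each cell of $N[V]$ is lowest in its record, so $Z$ is a union of records.

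Consider the levels at which the records of $Z$ have their top cells. If there are at least $\Gamma$ such levels, let $a$ be the $\Gamma$-th highest. We call $V$ *contractible* if $a$ is defined and $V$ has a level-$a$ guide-descendant, with center $w$, such that:

- **(Q1)** every $B\in Z$ of level at least $a$ satisfies $d(B,w)\le70r_B$;
- **(Q2)** no cell of $N[V]$, and no cell of $Z$ of level at least $a$, is branching.

By (1), $d(w,V)\le3.01r_b$. Applying (1) again shows the following, whether or not (Q1) and (Q2) hold:
$$\text{every cell of level below } b \text{ within } 23r_b \text{ of } w \text{ belongs to } Z. \tag{2}$$
Under (Q1), the cells of $Z$ of level at most $a$ are within $74r_a$ of $w$, and all cells of $Z$ are within $r_b$ of $w$.

A contractible cell $V$ is contracted as follows.

1. Let $A^*$ be the oldest level-$b$ cell within $6r_b$ of $w$, and let $c^*$ be its color. Note that $A^*\in N[V]$.
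2. Call Secure$(V)$, and let $G$ be the result of Cover$(w,V)$.
3. Remove the cells of $Z$ whose levels lie strictly between $a$ and $b$. In each $T_c$, their children pass to the nearest surviving ancestor.
4. Add a run $W_{b-1},\dots,W_{a+1}$ with center $w$, color $c^*$ and digits 0, where $W_j$ has level $j$. The guide of $W_{b-1}$ is $G$. Parents in the trees $T_c$ are chosen by the rule of Create. In particular, the parent of $W_{b-1}$ in $T_{c^*}$ is $A^*$.
5. Make $W_{a+1}$ the guide of every level-$a$ cell of $Z$, with digit 0. In $T_{c^*}$, move all other children of $A^*$ to $W_{a+1}$.
6. Let $Y$ be the set of points below $A^*$ in $T_{c^*}$. If $Y$ is nonempty, report $(c^*,Y,x,a,b)$ for some $x\in Y$.

**Lemma 10.** A contraction preserves the invariants, changes no value $\mu_c(x,y)$, and reduces the number of records. Its report is a legal release.

*Proof.* Before the step, the proper descendants of $A^*$ in $T_{c^*}$ are exactly the cells of $Z$. Indeed, every cell of $Z$ is a descendant by Lemma 8. Conversely, every descendant is within $16r_b$ of $w$, so it lies in $Z$ by (2). Step 2 preserves the invariants and creates cells only at levels $b$ and above, so this remains true after step 2.

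*Invariants (I1)–(I3).* By (2), the cells $W_j$ have no neighbors, which gives (I1). For (I2), the cells that lose their guide are the level-$a$ cells of $Z$, and these are within $70r_a\le r_{a+1}$ of $w$. Also $d(w,G)\le r_b$. Setting digits to 0 keeps secure cells secure.

Step 3 preserves (I3), because its inequality holds for all ancestors. The children moved in step 5 have level at most $a$ and are within $74r_a\le10(r_{a+1}-r_a)$ of $w$.

*Invariant (I4).* Ancestry among surviving cells is unchanged in every $T_c$. Consider a pair $(A,B)$ as in (I4).

- Suppose $B$ is some $W_j$. Then the second paragraph of the proof of Lemma 9 applies, from the top of the run downward.
- Suppose $A$ is some $W_j$ and $B$ is old. If $B\in Z$, then $B$ is a descendant of $A$ in $T_{c^*}$. Otherwise $d(A,B)>23r_b$ by (2), and the first alternative holds.
- Suppose both are old. The only concern is that their witness $A'$ was removed. In that case $B$ is within $75r_{A'}\le r_b$ of $w$. The cell $A$ has the level of $A'$ and survived, so $A\notin Z$. By (2), $d(A,B)>22r_b$, and the first alternative holds.

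*The ultrametrics.* By (Q2), no removed cell is an LCA of two points, and neither is $A^*$. So steps 3 and 5 change no such LCA.

*The release.* For $a<j<b$, the set $Y$ consists of the points below $W_j$ in $T_{c^*}$, and so is a $j$-cluster. It lies within $r_b$ of $w$. By (2), applied to tails, every other point is more than $23r_b$ from $w$. Hence $d(Y,S\setminus Y)>20r_{j+1}$.

*The count.* At least $\Gamma-1$ records of $Z$ have their top cell strictly between levels $a$ and $b$. By (Q1) and packing, at most $280^\lambda$ of them reach level $a$. Those are shortened and the rest are removed. At most $\Gamma_0+1$ records are added, so the total decreases. ∎

### 4.4 Analysis

#### Size

**Lemma 11.** If no cell is idle or contractible, then there are $2^{O(\lambda)}n$ records.

*Proof.* A cell $B$ that is not idle has a cell one level lower within $33r_B$. Repeating this until only tails remain shows that
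$$\text{every cell } B \text{ has a point of } S \text{ within } 34r_B. \tag{3}$$

Call a record *inhabited* if it lies on the path from a point of $S$ to the root of the guide tree.

*Uninhabited records.* Let $B$, of level $k$, be the top cell of an uninhabited record. Take a point within $34r_k$ of $B$, and let $B'\ne B$ be its level-$k$ guide-ancestor. Then $d(B,B')\le38r_k$, so $g(B)$ and $g(B')$ are equal or are neighbors. Either way, $g(B')$ is the lowest cell of an inhabited record, and it is within $4r_{k+1}$ of $B$. By packing, each inhabited record arises in this way for $2^{O(\lambda)}$ cells $B$. It therefore suffices to count inhabited records.

*Inhabited records.* There are $n$ downward infinite records. Let $V$, of level $b$, be the lowest cell of any other inhabited record, and define $Z$ and $a$ as in Section 4.3.

If $a$ is undefined, charge $V$ to a point $x$ below it in the guide tree. The record of $V$ is among the first $\Gamma+1$ records on the guide path of $x$. So each point receives at most $\Gamma+1$ charges.

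Otherwise, let $w$ be the center of a level-$a$ guide-descendant of $V$. We claim that there is a branching cell $Q$ of one of two types:

1. $Q\in Z$, and its level is at least $a$;
2. $Q$ has level $b$ or $b+1$, and $d(Q,V)\le30r_Q$.

If (Q2) fails, the claim is immediate. If it holds, then (Q1) fails, so some $B\in Z$ of level at least $a$ has $d(B,w)>70r_B$. By (3), choose $x,y\in S$ with $d(x,B)\le34r_B$ and $d(y,w)\le34r_a$. Then $d(x,y)>2r_a$. Also $d(B,w)\le37r_b$ by (1), so $d(x,y)\le r_{b+1}$.

By covering, $x$ and $y$ have an LCA $Q$ of level at most $b+1$ in some $T_c$. By domination, its level is at least $a$. We have $d(Q,w)\le10r_Q+34r_a$. If the level of $Q$ is below $b$, then $Q\in Z$ by (2). Otherwise $d(Q,V)\le14r_Q$. This proves the claim.

Charge $V$ to $Q$. In type 1, the level-$b$ guide-ancestor of $Q$ lies in $N[V]$, and it is the lowest cell of one of the first $\Gamma+1$ records on the guide path of $Q$. So $Q$ receives at most $(\Gamma+1)K$ such charges. By packing, it receives $2^{O(\lambda)}$ charges of type 2. There are fewer than $Kn$ branching cells, and the lemma follows. ∎

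Let $Cn$ be the bound in Lemma 11, and let $C'=2^{O(\lambda)}$ bound the number of records added by an update. After each update, we perform cleaning steps until none is available or $C+C'$ steps have been performed. In the first case Lemma 11 applies. In the second, the number of records has dropped by at least $C$ overall, while $n$ has dropped by at most one. By induction, **there are at most $Cn$ records after every update.**

#### Confinement

The *head* of a $j$-cluster of $\mu_c$ is the highest ancestor of its points in $T_c$ whose level is at most $j$. The cluster is the set of points below its head. By (I3), it lies in the ball of radius $10r_A\le10r_j$ around its head $A$.

Insertions, deletions and pruning do not change the head of a surviving cluster. A contraction changes it in only two ways:

- The head is removed and replaced by one of its descendants. The new ball is then contained in the old one.
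- The new head is a cell $W_j$ in $T_{c^*}$. The cluster is then released.

So between releases, a cluster stays in a fixed ball of radius $10r_j$. This is confinement.

#### Running time

**Representation.** Each record stores its guide-children, its neighbors, which of those neighbors are older, and the trees in which its lowest cell is branching. The algorithm compares ages only between neighbors, so no unbounded timestamps are needed.

The guide tree on records and the trees $H_c$ are stored as link-cut trees. Each $T_c$ on records is stored as a bracket sequence, with the downward infinite records marked. Creating, splitting or removing a record costs $2^{O(\lambda)}\log n$ time.

**The three procedures.** In Create, the neighbors of the new cell are guide-children of cells of $N[G]$, and its parents belong to $N[G]$. Cover inspects $N[V]$. Secure needs one search along a guide path. So each takes $2^{O(\lambda)}\log n$ time.

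**Step 1 of an insertion.** Give $X\times\mathbb R$ the sum metric; its doubling dimension is $O(\lambda)$. Represent a record with center $z$ and lowest level $j$ by the point $(z,r_j)$, where $r_{-\infty}=0$. Store these points in the structure of [CG06].

Query $(q,0)$, and let $\delta>0$ be the distance to the answer. Let $h$ be the least integer with $r_h\ge\delta$. The returned record has a cell of level at most $h$ within $\delta$ of $q$. By (1), the level-$(h+1)$ guide-ancestor $B$ of this cell is within $4r_{h+1}$ of $q$. Hence the level $k$ that we seek is at most $h+1$. On the other hand, the record of $V$ shows that $\delta\le2(4r_k+r_k)$, so $k\ge h-1$.

If a level-$j$ cell is within $4r_j$ of $q$, then its guide is within $4r_{j+1}$ of $q$. So we find $k$ and $V$ by descending at most three levels from $N[B]$.

**The trees $H_c$.** After inserting $q$, find the nearest marked record on each side of it in the bracket sequence of $T_c$. Of their LCAs with $q$, let $Q$ be the lower one. Let $j$ be its level and let $p$ be the corresponding point. Then
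$$\mu_c(q,y)=\max\{j,\mu_c(p,y)\}\quad\text{for all } y\ne q.$$
Find the highest ancestor of $p$ in $H_c$ with label at most $j$. If its label is $j$, attach $q$ to it. Otherwise put a new node with label $j$ above it, attach $q$ to that node, and flag $Q$ as branching in $T_c$.

A deletion removes a leaf and possibly its parent, whose flag is then cleared. For a report, $x$ is found in the bracket sequence, and $Y$ by one search above $x$ in $H_{c^*}$.

**Finding cleaning steps.** We keep a list of the idle and contractible cells. Idleness is tested on $N[A]$.

To test whether $V$ is contractible, descend from $N[V]$ record by record until level $a$. Stop if some level has more than $280^\lambda$ cells of $Z$, since (Q1) then fails. The test reads $2^{O(\lambda)}$ records.

A change to a record can affect the tests only for that record, the first $\Gamma+1$ records on its old or new guide path, and their neighbors. So each change requires $2^{O(\lambda)}$ tests. A cleaning step changes $2^{O(\lambda)}$ records, and therefore takes $2^{O(\lambda)}\log n$ time.

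*Proof of Theorem 5.* Domination and covering were shown in Section 4.1. Stability follows from Section 4.2 and Lemma 10, since pruning removes no ancestor of a point. Confinement and the space bound were shown above. An update consists of one insertion or deletion and $2^{O(\lambda)}$ cleaning steps, each taking $2^{O(\lambda)}\log n$ time and issuing at most one report. ∎

## 5 Lower Bounds

*Proof of Theorem 2(a).* For $0\le i<\lfloor\log_4(1/\varepsilon)\rfloor$, place a grid of spacing $3\varepsilon4^i$ in the cube $[4^i,2\cdot4^i]^\lambda$. Each grid has at least $(3\varepsilon)^{-\lambda}$ points. Let $Y$ be their union, and let $S=Y\cup\{0\}$.

For distinct $y,z\in Y$ we have $\|z\|\ge1>\varepsilon\|y\|$. We also have $\|z-y\|>\varepsilon\|y\|$. Within one cube this follows from the spacing. For two different cubes, with larger index $i$, the distance is at least $4^i/2>2\varepsilon4^i$.

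So no point can lie between $0$ and $y$ in an ordering that serves this pair. Every $y\in Y$ is therefore adjacent to $0$ in some ordering, and $2\tau\ge|Y|$. ∎

*Proof of Theorem 2(b).* Let $m=2^\lambda$ and $n=m^h$. Let $X$ be the set of words of length $h+1$ over $\{0,\dots,m-1\}$. Distinct words whose longest common prefix has length $i$ are at distance $2^{-i}$. This metric has doubling dimension $\lambda$.

Let $S$ consist of the words ending in 0, and insert $q=u1$ for an unknown word $u$ of length $h$. The words $u0$ and $q$ are closer to each other than to any other point. So they must be adjacent in some ordering.

The adversary maintains a prefix $\pi$ of $u$. The distance from $q$ to a word that does not extend $\pi$ is already determined. For a word that extends $\pi$, the adversary answers $2^{-|\pi|}$, which excludes at most one new candidate for the next letter. When only one candidate remains, it is appended to $\pi$. Thus each letter of $\pi$ costs at least $m-1$ queries.

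When the algorithm stops, at least $m^{h-|\pi|-1}$ words $u$ are consistent with the answers. The point $q$ has at most $2\tau$ neighbors in the orderings, so $m^{h-|\pi|-1}\le2\tau$. Since $n\ge(2m\tau)^2$, this gives $|\pi|\ge h/2$. The algorithm has therefore made at least $(m-1)h/2$ queries. ∎

## 6 Applications of LSO

Both proofs follow [CHJ20].

*Proof of Theorem 3.* Maintain an LSO with parameter $\eta=\varepsilon/8$. In each ordering, join every point to the $k+1$ points on either side of it. The degree and time bounds follow from Theorem 1.

Remove a set $F$ of at most $k$ points, and let $x,y\notin F$. Take an ordering that serves this pair, and delete $F$ from it. Going from $x$ to $y$, we meet consecutive points $x',y'$ with $d(x,x'),d(y,y')\le\eta\,d(x,y)$. These two points are joined by an edge. By induction on the distance, the remaining graph has a path from $x$ to $y$ of length at most
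$$(1+2\eta)\,d(x,y)+2\eta(1+8\eta)\,d(x,y)\le(1+8\eta)\,d(x,y).\qquad∎$$

*Proof of Theorem 4.* Insert the query $q$, return the closest of its at most $2\tau$ neighbors in the orderings, and delete $q$.

Let $y$ be a true nearest neighbor, and take an ordering that serves $q$ and $y$. The point next to $q$ in the direction of $y$ cannot be within $\varepsilon\,d(q,y)$ of $q$. It is therefore within $\varepsilon\,d(q,y)$ of $y$, and so within $(1+\varepsilon)\,d(q,y)$ of $q$. ∎
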